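\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wcL}{\widetilde{\mathcal{L}}}
\newcommand{\cT}{\mathcal{T}_\uparrow}
\newcommand{\cI}{\mathcal{I}_\downarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}
\title[Volume accumulation by compactness]{Volume accumulation by compactness, and the Peano curve of the directed landscape}
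\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu and Bhatia constructed the space-filling curve that runs between the geodesic tree of the directed landscape and its dual, and proved that it is H\"older $1/5-$ in the intrinsic metric. Their proof rests on a stretched exponential bound for the probability that a geodesic collects little area, which they obtain by a barrier argument in exponential last passage percolation. We prove this bound directly in the continuum, from one compactness lemma and one first moment computation. The exponent improves from $3/11$ to $3/2$, and we obtain an explicit modulus of continuity. We include a complete construction of the curve, and short proofs of their theorems on its variation, its dimension change formula and the failure of H\"older $1/5$ continuity.
\end{abstract}
\maketitle

\section{Introduction}

A one-ended planar tree and its dual are separated by a space-filling curve. Well-known random examples come from the Brownian web \cite{TW98} and the uniform spanning tree \cite{LSW04}. Basu and Bhatia \cite{BB23} added an example from the Kardar--Parisi--Zhang (KPZ) class, taking for the tree the semi-infinite geodesics of the directed landscape. Their main theorem is that the curve exists, can be parametrized by area, and is then H\"older $1/5-$ in the metric suited to KPZ scaling.

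The hard part is the regularity. One has to show that a geodesic is very unlikely to travel far while only a small area of starting points merges into it. Whether two geodesics merge depends on the landscape at all later times, and revealing one geodesic biases the environment around it. The purpose of this paper is to show that both dependencies can be bypassed.

The directed landscape \cite{DOV22} is a random continuous function $\cL$ on $\RR^4_\uparrow=\{(x,s;y,t):s<t\}$ which satisfies the reverse triangle inequality $\cL(p;q)\ge \cL(p;m)+\cL(m;q)$. A \emph{path} is a continuous real function on a closed time interval, and we identify it with its graph $\{(\gamma(t),t)\}$. It is a \emph{geodesic} if the reverse triangle inequality is an equality for any three of its points, taken in order of time. An \emph{upward geodesic} from $p=(x,s)$ is a geodesic $\Gamma_p\colon[s,\infty)\to\RR$ with $\Gamma_p(s)=x$ and $\Gamma_p(t)/t\to0$. Its \emph{interior} is $\Gamma_p\setminus\{p\}$, and $\cT$ denotes the union of all such interiors. Downward geodesics are defined in the same way.

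\subsection{The main results}
As in \cite{BB23}, the starting point is the known description of the two trees. By a tree we mean a set in which any two points are joined by exactly one simple curve.

\begin{proposition}[{\cite{RV21,BSS24}, \cite[Corollary 2, Theorems 3 and 5]{Bha24}}]\label{p:trees}
There is a directed landscape $\wcL$ coupled to $\cL$ with the following properties. Call the downward geodesics of $\wcL$ \emph{interfaces}, and let $\cI$ be the union of their interiors. Almost surely:
\begin{enumerate}
\item[(a)] Every point emits an upward geodesic and an interface. Any two upward geodesics eventually coincide, and so do any two interfaces.
\item[(b)] $\cT$ and $\cI$ are disjoint trees of Euclidean Hausdorff dimension $4/3$.
\item[(c)] A point emits more than one upward geodesic if and only if it lies in $\cI$, and more than one interface if and only if it lies in $\cT$.
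\end{enumerate}
A fixed point almost surely lies in neither tree.
\end{proposition}

The next two theorems together form the main theorem of \cite{BB23}. The modulus \eqref{e:mod} strengthens it.

\begin{theorem}\label{t:curve}
There is a continuous surjection $\eta=(\eta_h,\eta_u)\colon\RR\to\RR^2$, measurable with respect to $\cL$ and with $\eta(0)=0$, for which (1)--(3) hold almost surely and (4)--(6) hold as identities in law between processes.
\begin{enumerate}
\item $\leb(\eta([v,w]))=w-v$ for all $v<w$.
\item The points visited more than once form the set $\cT\cup\cI$, which has dimension $4/3$ and hence zero area.
\item A point is visited three times exactly when it emits three upward geodesics or three interfaces. No point is visited four times.
\item For fixed $v_0$, $\big(\eta(v_0+\cdot)-\eta(v_0),\,\cL(\eta(v_0)+\cdot\,;\eta(v_0)+\cdot)\big)\eqd(\eta,\cL)$.
\item For fixed $\beta>0$, $\eta(\beta\,\cdot)\eqd(\beta^{2/5}\eta_h,\beta^{3/5}\eta_u)$.
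\item $-\eta(-\,\cdot)\eqd\eta$.
\end{enumerate}
\end{theorem}

The \emph{intrinsic metric} on the plane is $\din((x,s),(y,t))=|x-y|^{1/2}+|s-t|^{1/3}$.

\begin{theorem}\label{t:holder}
There is a constant $C$ such that almost surely, for every $M$ and all $v,w\in[-M,M]$ with $\delta=|v-w|>0$ small enough,
\begin{equation}\label{e:mod}
|\eta_h(v)-\eta_h(w)|\le C\delta^{2/5}\log^{3/5}(1/\delta),\qquad
|\eta_u(v)-\eta_u(w)|\le C\delta^{3/5}\log^{2/5}(1/\delta).
\end{equation}
In particular, $\eta$ is almost surely locally H\"older $1/5-\epsilon$ with respect to $\din$, for every $\epsilon>0$.
\end{theorem}

The three remaining theorems of \cite{BB23} then follow quickly. Write $\dim_{\mathrm{in}}$ and $B^{\mathrm{in}}_\epsilon(\cdot)$ for Hausdorff dimension and $\epsilon$-neighbourhoods in the metric $\din$, and set
\[
\In(v,w)=|\eta_u(w)-\eta_u(v)|^{5/3}+|\eta_h(w)-\eta_h(v)|^{5/2}.
\]

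\begin{theorem}\label{t:rest}
\begin{enumerate}
\item[(a)] Almost surely, $\dim\eta^{-1}(\cA)\ge(\dim_{\mathrm{in}}\cA)/5$ for all $\cA\subseteq\RR^2$. If $d>0$ and $\cA$ is a random closed set with $\EE\leb(B^{\mathrm{in}}_\epsilon(\cA))\le C\epsilon^{5-d}$ for all $\epsilon\in(0,1)$, then $\dim\eta^{-1}(\cA)\le d/5$ almost surely.
\item[(b)] Fix a bounded interval $I$, and let $v_1<\dots<v_\tau$ be the points in $I$ of an independent Poisson process of rate $n$. As $n\to\infty$, $\sum_{i<\tau}\In(v_i,v_{i+1})\to\leb(I)\,\EE\In(0,1)$ in probability.
\item[(c)] Almost surely, there is no interval on which $\eta$ is H\"older $1/5$ with respect to $\din$.
\end{enumerate}
\end{theorem}

We now state the estimate behind Theorem \ref{t:holder}. Let $\cV(T)$ be the set of points $q=(y,t)$ with $0\le t\le T$ and $y>\Gamma_0(t)$ that emit an upward geodesic agreeing with $\Gamma_0$ on $[T,\infty)$. The \emph{accumulated volume} is $V(T)=\leb(\cV(T))$.

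\begin{proposition}\label{p:va}
There are $C,c>0$ such that $\PP(V(1)\le\epsilon)\le C\exp(-c\epsilon^{-3/2})$ for all $\epsilon>0$.
\end{proposition}

\subsection{Relation to earlier work}
The definition of $\eta$ through ordered corners, the quantity $V(T)$, and the reduction of H\"older continuity to a lower tail bound for $V(1)$ are all due to \cite{BB23}. There, Proposition \ref{p:va} is proved with exponent $3/11$. That proof works in exponential last passage percolation (LPP). It conditions on the geodesic, builds barriers beside it using the FKG inequality, controls Busemann increments and transversal fluctuations on several finer scales, and then passes to the limit. We know of no other method for this estimate; its later use in Brownian LPP \cite{Bha25} builds on \cite{BB23}.

We keep one further idea, a percolation argument over coarse-grained paths, which \cite{BB23} adapted from \cite{BSS14}. The new step is a sufficient condition for merging that is local and, by compactness, \emph{likely}. It removes the conditioning, the barriers, the finer scales and the discrete model. The compactness itself is the standard overlap property of geodesics \cite{BGH22,DSV22,Bha24,Dau23}, which is also an input in \cite{BB23}. No result of \cite{BB23} is used below. Our constants are not explicit, and we do not recover the estimates for the discrete model that \cite{BB23} also provides.

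\noindent\textbf{Notational comments.} The positive constants $C,c$ may change from line to line. We write $0$ for the origin of the plane as well, and $\theta_p\cL=\cL(p+\cdot\,;p+\cdot)$.

\noindent\textbf{Organization of the paper.} Section \ref{s:outline} is an outline. Section \ref{s:prelim} lists the inputs and proves Theorem \ref{t:curve}. Section \ref{s:holder} deduces Theorem \ref{t:holder} from Proposition \ref{p:va}, which is proved in Section \ref{s:va}. Section \ref{s:rest} proves Theorem \ref{t:rest}.

\section{Outline of the proofs}\label{s:outline}

Gluing an interface to an upward geodesic from the same point gives a bi-infinite path. These paths are totally ordered, and $\eta(v)$ is the gluing point of the one that lies at signed area $v$ from the path through the origin. If $\eta$ climbs above height $T$ in unit time, then $V(T)\le1$. Thus tail bounds for $\eta$ follow from Proposition \ref{p:va}.

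To prove the proposition, we cut time into $N$ unit strips. Suppose that two upward geodesics go from $p$ to $p'$ and from $q$ to $q'$, with $p',q'$ on the top of a strip. Since they eventually meet, swapping $p'$ and $q'$ cannot increase the total weight. This inequality involves only the strip, and it is all that we retain about the future. By compactness, every geodesic crossing the strip has a disc on its right from which the inequality forces merging. The area of this disc is bounded below when the endpoints of the crossing range over a compact set.

So a pair of unit intervals on the two sides of a strip is unlikely to be ``bad'', and different strips are independent. An exponential moment, summed over all coarse-grained paths, shows that $\Gamma_0$ uses fewer than $N/2$ bad pairs except with probability $Ce^{-cN}$. Then $V(N)\ge cN$, and scaling finishes the proof.

\section{Preliminaries}\label{s:prelim}

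\subsection{Inputs from the literature}
Besides Proposition \ref{p:trees}, we use the following facts.

\noindent\textbf{(F1) Symmetries} (\cite[Definition 10.1, Lemma 10.2]{DOV22}, \cite[Proposition 1.23]{DV21}). The restrictions of $\cL$ to time strips with disjoint interiors are independent. For $\alpha>0$ and $p\in\RR^2$, each of
\[
\theta_p\cL,\qquad \alpha^{-1/3}\cL(\alpha^{2/3}x,\alpha s;\alpha^{2/3}y,\alpha t),\qquad \cL(-x,s;-y,t),\qquad \cL(y,-t;x,-s)
\]
has the law of $\cL$. The law of $\cL(x,s;y,t)+(x-y)^2/(t-s)$ is invariant under the shears $(x,s)\mapsto(x+ks,s)$, $k\in\RR$.

\noindent\textbf{(F2) Shape bound} (\cite[Corollary 10.7]{DOV22}). There is a random $R$ with $\PP(R>m)\le Ce^{-cm^{3/2}}$ such that, for all $x,y\in\RR$ and $s\in[0,2/3]$,
\[
\Big|\cL(x,s;y,1)+\frac{(x-y)^2}{1-s}\Big|\le R\log^2(3+|x|+|y|).
\]

\noindent\textbf{(F3) Two fixed geodesics.} The geodesic $\pi$ from $0$ to $(0,1)$ is almost surely unique, and $\PP(\max|\pi|\ge h)\le Ce^{-ch^3}$ \cite[Theorem 12.1, Proposition 12.3]{DOV22}. The variable $\Gamma_0(1)$ has the law of the maximizer of $y\mapsto\cL(0;y,1)+B(y)$, where $B$ is an independent two-sided Brownian motion of variance $2$ \cite[Sections 1.2 and 3]{RV21}.

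\noindent\textbf{(F4) Overlap compactness.} Almost surely, any sequence of geodesics $\gamma_n$ whose endpoints converge to some $(x,s;y,t)\in\RR^4_\uparrow$ has a subsequence that converges \emph{in overlap} to a geodesic $\gamma$ with these endpoints. This means that the graphs converge in the Hausdorff metric and that, on each compact $J\subset(s,t)$, we have $\gamma_n=\gamma$ for all large $n$. Hausdorff convergence is \cite[Lemma 3.1]{DSV22}. The rest holds because uniformly close geodesics meet \cite[Theorem 1.18]{BGH22} and two interior points of a geodesic are joined by only one geodesic \cite[Theorem 1]{Bha24}. See also \cite[Proposition 3.5]{Dau23}.

\noindent\textbf{(F5) No $4$-stars} (\cite[Theorem 1.5]{Dau23}). Almost surely, no point is the common starting point, or the common end point, of four otherwise disjoint geodesics. This is needed only for Theorem \ref{t:curve}(3).

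\subsection{A basic estimate}
For $k\in\ZZ$, let $Z_k$ be the maximum of $|\cL(x,0;y,1)+(x-y)^2|$ over $x\in[0,1]$ and $y\in[k,k+1]$. By shear invariance and (F2),
\begin{equation}\label{e:Z}
Z_k\eqd Z_0,\qquad \PP(Z_0>m)\le Ce^{-cm^{3/2}}.
\end{equation}

\begin{lemma}\label{l:tf}
For $h>0$, each of the events $\{\max_{[0,1]}|\Gamma_0|\ge h\}$ and $\{\cL(0;\Gamma_0(1),1)\le-2h^2\}$ has probability at most $Ce^{-ch^3}$.
\end{lemma}

\begin{proof}
We may assume $h\ge1$. Suppose that the maximizer in (F3) lies in $[k,k+1]$, with $k\neq0$. Comparing it with $y=0$ gives $Z_k+Z_0+\max_{[k,k+1]}B\ge(|k|-1)^2$, which has probability at most $Ce^{-c|k|^3}$. Hence $\PP(|\Gamma_0(1)|\ge h)\le Ce^{-ch^3}$.

If $|\Gamma_0(1)|<h$, then $\Gamma_0|_{[0,1]}$ lies between the unique geodesics from $0$ to $(\pm h,1)$. These are sheared copies of $\pi$, so they stay in $(-2h,2h)$ except with probability $Ce^{-ch^3}$. On the same event, $\cL(0;\Gamma_0(1),1)\ge-h^2-\max_{|k|\le h+1}Z_k$. Now use \eqref{e:Z} and a union bound.
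\end{proof}

\subsection{Construction of the curve}
We first note that the interfaces are determined by $\cL$. Since $\cI$ is a tree, a downward semi-infinite path with interior in $\cI$ must follow the interface from each of its interior points. By continuity it is itself an interface. Thus the interfaces are exactly the downward paths with interior in $\cI$, and $\cI$ is determined by $\cL$ through Proposition \ref{p:trees}(c). Likewise, the upward geodesics are exactly the upward paths with interior in $\cT$.

A \emph{corner} consists of a \emph{base point} $p=(x,s)$, an interface from $p$ and an upward geodesic from $p$. Its \emph{cut} is the path $\xi\colon\RR\to\RR$ which follows the interface before time $s$ and the geodesic after time $s$.

\begin{lemma}\label{l:order}
Let $\xi,\xi'$ be the cuts of two distinct corners. Then $\{t:\xi(t)\ne\xi'(t)\}$ is a nonempty bounded open interval whose closure contains both base times. In particular, cuts are totally ordered.
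\end{lemma}

\begin{proof}
Let $s\le s'$ be the base times of $\xi,\xi'$, and suppose that the cuts meet at time $t$. If $t>s$, then the meeting point lies in $\cT$, hence not in $\cI$. So $t\ge s'$, and the point emits only one upward geodesic. Therefore $\xi=\xi'$ on $[t,\infty)$. Symmetrically, if $t<s'$, then $t\le s$ and $\xi=\xi'$ on $(-\infty,t]$. In the remaining case $t=s=s'$, the base points coincide. This point is not in both trees, so again the cuts agree on one of the two half-lines.

By Proposition \ref{p:trees}(a), the cuts agree near $\pm\infty$. So they agree exactly on a set $(-\infty,a]\cup[b,\infty)$ with $a\le s\le s'\le b$. If $a=b$, the corners are the same.
\end{proof}

Let $\xi_0$ be the unique cut based at the origin. Give each corner the \emph{label} $\int_\RR(\xi-\xi_0)\,dt$, where $\xi$ is its cut. By Lemma \ref{l:order}, the label is finite and strictly increasing in $\xi$, and distinct corners have distinct labels. We will often use the following consequence of the ordering:
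\begin{equation}\label{e:between}
\text{a cut based at a point strictly between two cuts lies between them.}
\end{equation}

\begin{lemma}\label{l:onto}
Every real number is a label, and the base point is a continuous function of the label.
\end{lemma}

\begin{proof}
The open regions between $\xi_0$ and the cuts $\xi\ge\xi_0$ are nested, and they cover the whole region to the right of $\xi_0$. Each compact subset of that region therefore lies in one of them. So the labels are unbounded above, and similarly below. By \eqref{e:between}, there is a third label between any two.

Take corners with cuts $\xi^n$ and labels $v_n\to v$. Choose cuts $\xi^-$ and $\xi^+$ whose labels are below and above all the $v_n$. They agree outside a bounded interval, so by Lemma \ref{l:order} the base points of the $\xi^n$ are bounded. Apply (F4) to $\cL$ and to $\wcL$. Along a subsequence, the base points converge to a point $p$, and $\xi^n$ converges almost everywhere to the cut of a corner based at $p$. By dominated convergence, this corner has label $v$.

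So the set of labels is closed. Being also unbounded in both directions and without gaps, it equals $\RR$. Since only one corner has label $v$, the same argument gives continuity.
\end{proof}

Let $\xi_v$ be the cut with label $v$, and \emph{define} $\eta(v)$ to be its base point. This is the curve of \cite{BB23}.

\begin{proof}[Proof of Theorem \ref{t:curve}]
The curve is continuous by Lemma \ref{l:onto}, and surjective because every point is the base of a corner. By \eqref{e:between}, the labels of rational points are dense. They determine $\eta$, which is therefore measurable with respect to $\cL$.

(1) The set $\eta([v,w])$ contains the open region between $\xi_v$ and $\xi_w$. It is contained in the union of this region and the two graphs, which are null sets. So its area is $\int(\xi_w-\xi_v)=w-v$.

(2), (3) The number of visits to $p$ is the number of interfaces from $p$ times the number of upward geodesics from $p$. At least one factor equals $1$. Distinct upward geodesics from $p$ are disjoint for a short time after leaving $p$, since once they meet they stay together. The same holds for interfaces. Now apply Proposition \ref{p:trees} and (F5).

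(5) The scaling in (F1) with $\alpha=\beta^{3/5}$ maps cuts to cuts and multiplies areas by $\beta$.

(6) The cuts of the landscape $\cL(-x,s;-y,t)$ are $-\xi_{-v}$. By the first paragraph of this subsection, the cuts of the landscape $\wcL(y,-t;x,-s)$ are $t\mapsto\xi_v(-t)$. In both cases the base points are reflected accordingly. Hence
\begin{equation}\label{e:flip}
(\xi_v(t))_{v,t}\eqd(-\xi_{-v}(t))_{v,t}\eqd(\xi_v(-t))_{v,t},
\end{equation}
jointly with the base points. Composing the two reflections gives (6).

(4) This is the usual mass transport argument. By (1) and (2), $\eta$ is a measure preserving bijection from $\RR$ to $\RR^2$, up to null sets. So $\phi(p)=\eta(\eta^{-1}(p)+v_0)$ preserves area. If $p$ is visited once, then
\begin{equation}\label{e:equiv}
\text{the curve of $\theta_p\cL$ is }\ \eta(\eta^{-1}(p)+\cdot)-p .
\end{equation}
Let $F\ge0$ be a measurable function of the landscape, and let $Q=[0,1)^2$. For $z,z'\in\ZZ^2$, put
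\[
f(z,z')=\EE\int_{z+Q}\mathbf 1\{\phi(p)\in z'+Q\}\,F(\theta_{\phi(p)}\cL)\,dp .
\]
By \eqref{e:equiv} and translation invariance, $f(0,z)=f(-z,0)$ and $\sum_zf(0,z)=\EE F(\theta_{\eta(v_0)}\cL)$. Since $\phi$ preserves area, $\sum_zf(z,0)=\EE F(\cL)$. Hence $\theta_{\eta(v_0)}\cL\eqd\cL$. In particular $\eta(v_0)$ is almost surely visited once, and \eqref{e:equiv} gives (4).
\end{proof}

\section{A tail estimate and the modulus of continuity}\label{s:holder}

In this section we assume Proposition \ref{p:va}. By scaling, $V(T)\eqd T^{5/3}V(1)$.

\begin{proposition}\label{p:tail}
For all $m>0$,
\[
\PP\Big(\eta([0,1])\not\subseteq[-m^{3/5},m^{3/5}]\times[-m^{2/5},m^{2/5}]\Big)\le Ce^{-cm}.
\]
\end{proposition}

\begin{proof}
Put $T=m^{2/5}$ and $y=m^{3/5}$, and let $(a,b)=\{t:\xi_0(t)<\xi_1(t)\}$. By Lemma \ref{l:order}, $a\le0\le b$ and
\[
\eta([0,1])\subseteq\{(x,t):a\le t\le b,\ \xi_0(t)\le x\le\xi_1(t)\}.
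\]
Suppose that $b>T$. Each $q\in\cV(T)$ is the base of a cut $\xi$ with $\xi(T)=\xi_0(T)<\xi_1(T)$. Hence $\xi\le\xi_1$, and $q$ lies between $\xi_0$ and $\xi_1$. This gives $V(T)\le1$, so
\[
\PP(b>T)\le\PP(V(1)\le T^{-5/3})\le Ce^{-cT^{5/2}}=Ce^{-cm}.
\]
By \eqref{e:flip}, the same bound holds for $\PP(a<-T)$.

Now let $\xi$ be the cut based at $(y/2,-T)$. Since $y/T^{2/3}=m^{1/3}$, Lemma \ref{l:tf}, scaling and \eqref{e:flip} show that, except with probability $Ce^{-cm}$, both $|\xi_0|$ and $|\xi-y/2|$ are less than $y/4$ on $[-T,T]$. If also $(a,b)\subseteq[-T,T]$, then $\xi(T)>\xi_0(T)=\xi_1(T)$. Therefore $-y<\xi_0\le\xi_1\le\xi<y$ on $[-T,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holder}]
Take $m=Kn$ in Proposition \ref{p:tail}, with $K$ a large constant. By Theorem \ref{t:curve}(4) and (5), on a given interval of length $2^{-n}$, the oscillations of $\eta_h$ and $\eta_u$ are at most
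\[
2\cdot2^{-2n/5}(Kn)^{3/5}\qquad\text{and}\qquad 2\cdot2^{-3n/5}(Kn)^{2/5},
\]
except with probability $C4^{-n}$. By the Borel--Cantelli lemma, for each integer $M$ and all large $n$, these bounds hold on every dyadic interval of length $2^{-n}$ in $[-M,M]$. Two points at distance $\delta\in(2^{-n-1},2^{-n}]$ lie in the same interval or in adjacent ones. This proves \eqref{e:mod}.
\end{proof}

\section{Volume accumulation: the proof of Proposition \ref{p:va}}\label{s:va}

\subsection{A local criterion for merging}
A \emph{crossing} of the strip $\RR\times[i,i+1]$ is a geodesic defined on $[i,i+1]$.

\begin{definition}\label{d:cap}
Let $\gamma$ be a crossing from $p$ to $p'$. A point $q\in\RR\times(i,i+1)$ is \emph{captured} by $\gamma$ if, for every $q'\in\RR\times\{i+1\}$ satisfying
\begin{equation}\label{e:swap}
\cL(p;p')+\cL(q;q')\ge\cL(p;q')+\cL(q;p'),
\end{equation}
every geodesic from $q$ to $q'$ meets $\gamma$. Let $\rho(\gamma)\ge0$ be the supremum of the areas of open discs that lie to the right of $\gamma$ and consist of captured points.
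\end{definition}

This definition involves only the landscape inside the strip.

\begin{lemma}\label{l:merge}
For every integer $N\ge1$, $V(N)\ge\sum_{i=0}^{N-1}\rho(\Gamma_0|_{[i,i+1]})$.
\end{lemma}

\begin{proof}
Let $\gamma=\Gamma_0|_{[i,i+1]}$ run from $p$ to $p'$, and let $q$ be a captured point to its right. Let $q'$ be the point of an upward geodesic $\Gamma_q$ at time $i+1$, and let $o$ be a later point common to $\Gamma_0$ and $\Gamma_q$. Then
\begin{align*}
\cL(p;p')+\cL(p';o)&=\cL(p;o)\ge\cL(p;q')+\cL(q';o),\\
\cL(q;q')+\cL(q';o)&=\cL(q;o)\ge\cL(q;p')+\cL(p';o).
\end{align*}
Adding these gives \eqref{e:swap}. So $\Gamma_q$ meets $\Gamma_0$ by time $i+1$, and follows it from then on. Hence $q\in\cV(N)$. Discs in different strips are disjoint, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:compact}
Almost surely, for every compact $K\subset\RR^2$, the infimum of $\rho(\gamma)$ over all crossings of $\RR\times[0,1]$ with $(\gamma(0),\gamma(1))\in K$ is positive.
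\end{lemma}

\begin{proof}
Suppose instead that there are such crossings $\gamma_n$, from $p_n$ to $p_n'$, with $\rho(\gamma_n)\to0$. By (F4), we may assume that they converge in overlap to a crossing $\gamma$ from $p$ to $p'$.

Call $r\in(1/3,2/3)$ a \emph{branching time} if some crossing agrees with $\gamma$ on $[0,r]$ but on no longer initial interval. Then $r$ is determined by the restriction of that crossing to $[1/4,3/4]$. By (F4), the crossings with endpoints in a given compact set have only finitely many such restrictions. So there are at most countably many branching times. Fix $r\in(1/3,2/3)$ which is not one of them, and let $m=(\gamma(r),r)$.

For large $n$, we have $\gamma_n=\gamma$ on $[1/4,3/4]$. Since $\rho(\gamma_n)\to0$, there are points $q_n\to m$ with $q_n$ not captured by $\gamma_n$. That is, there are points $q_n'=(y_n,1)$ with
\begin{equation}\label{e:swapn}
\cL(q_n;q_n')-\cL(p_n;q_n')\ge\cL(q_n;p_n')-\cL(p_n;p_n'),
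\end{equation}
and geodesics $\sigma_n$ from $q_n$ to $q_n'$ that are disjoint from $\gamma_n$.

The right side of \eqref{e:swapn} converges. For large $n$ the time coordinate of $q_n$ lies in $(1/3,2/3)$, so by (F2) the left side is at most $-y_n^2/2+O(1+|y_n|)$. Hence the $y_n$ are bounded. By (F4), we may assume that $\sigma_n$ converges in overlap to a geodesic $\sigma$ from $m$ to some point $q'$ at time $1$. Since $m$ lies on $\gamma$, the limit of \eqref{e:swapn} reads
\[
\cL(m;q')-\cL(p;q')\ge\cL(m;p')-\cL(p;p')=-\cL(p;m).
\]
So equality holds in the reverse triangle inequality for $p,m,q'$, and $\gamma|_{[0,r]}$ followed by $\sigma$ is a crossing. As $r$ is not a branching time, $\sigma(t)=\gamma(t)$ for some $t\in(r,1)$. Overlap convergence now gives $\sigma_n(t)=\sigma(t)=\gamma(t)=\gamma_n(t)$ for all large $n$, which is a contradiction.
\end{proof}

\subsection{The first moment computation}
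For $i,j,k\in\ZZ$, consider all crossings $\gamma$ of $\RR\times[i,i+1]$ with $\gamma(i)\in[j,j+1]$ and $\gamma(i+1)\in[k,k+1]$. Let $W_{i,j,k}$ be the maximum of $\cL(\gamma(i),i;\gamma(i+1),i+1)$ over these crossings, and let $\rho_{i,j,k}$ be the infimum of $\rho(\gamma)$.\footnote{Rational discs suffice in Definition \ref{d:cap}. The event $\{\rho_{i,j,k}<\delta\}$ is therefore obtained from Borel sets by projections and countable unions and intersections. So it is analytic, and measurable for the completed $\sigma$-algebra of the strip.} By (F1), the law of the pair $(W_{i,j,k},\rho_{i,j,k})$ depends only on $k-j$, and the families with different values of $i$ are independent. By Lemma \ref{l:compact}, $\rho_{i,j,k}>0$ almost surely.

\begin{proof}[Proof of Proposition \ref{p:va}]
Since $W_{0,0,k}\le Z_k-(|k|-1)_+^2$, the bound \eqref{e:Z} gives
\[
A:=\sum_{k\in\ZZ}\EE\, e^{W_{0,0,k}}<\infty .
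\]
Fix $\lambda>0$ with $2Ae^{2-\lambda/2}\le e^{-1}$. By dominated convergence, we can then fix $\delta>0$ so small that the variables
\[
Y_{i,j,k}=\exp\big(W_{i,j,k}+\lambda\mathbf 1\{\rho_{i,j,k}<\delta\}\big)
\]
satisfy $\sum_k\EE\, Y_{0,0,k}\le2A$.

Let $j_i=\lfloor\Gamma_0(i)\rfloor$, and let $M_N$ be the number of $i\in\{0,\dots,N-1\}$ with $\rho_{i,j_i,j_{i+1}}<\delta$. Put $L_N=\cL(0;\Gamma_0(N),N)$. As $\Gamma_0$ is a geodesic, $L_N\le\sum_{i<N}W_{i,j_i,j_{i+1}}$, so $e^{L_N+\lambda M_N}\le\prod_{i<N}Y_{i,j_i,j_{i+1}}$. We bound this product by its sum over all integer sequences $0=k_0,k_1,\dots,k_N$. By independence,
\[
\EE\,e^{L_N+\lambda M_N}\le\sum_{k_1,\dots,k_N}\ \prod_{i=0}^{N-1}\EE\, Y_{i,k_i,k_{i+1}}\le(2A)^N .
\]
By scaling, $L_N\eqd N^{1/3}L_1$. So Lemma \ref{l:tf} with $h=N^{1/3}$ gives $\PP(L_N\le-2N)\le Ce^{-cN}$. By Markov's inequality,
\[
\PP(M_N\ge N/2)\le\PP(L_N\le-2N)+e^{2N-\lambda N/2}(2A)^N\le Ce^{-cN}.
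\]
If $M_N<N/2$, then $V(N)>\delta N/2$ by Lemma \ref{l:merge}. Since $V(N)\eqd N^{5/3}V(1)$, we conclude that
\[
\PP\big(V(1)\le\tfrac{\delta}{2}N^{-2/3}\big)\le Ce^{-cN}\qquad\text{for all }N\ge1 .
\]
For $\epsilon\le\delta/2$, take $N=\lfloor(\delta/2\epsilon)^{3/2}\rfloor$. Larger values of $\epsilon$ are covered by increasing $C$.
\end{proof}

This completes the proof of Theorem \ref{t:holder}.

\section{Dimension, variation and the critical exponent}\label{s:rest}

We finish with Theorem \ref{t:rest}. For parts (b) and (c), the following observation replaces the decorrelation estimates of \cite{BB23}.

\begin{lemma}\label{l:erg}
The law of $\eta$ is ergodic under the shifts $\eta\mapsto\eta(v+\cdot)-\eta(v)$, $v\in\RR$.
\end{lemma}

\begin{proof}
The shifts preserve the law by Theorem \ref{t:curve}(4). By \eqref{e:equiv}, a shift invariant event for $\eta$ is almost surely invariant under $\cL\mapsto\theta_{(0,1)}\cL$. This map is mixing, because disjoint time strips are independent. So the event is trivial.
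\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rest}(a)]
The lower bound holds because $\eta$ is surjective and locally H\"older $1/5-$. For the upper bound, fix $M$ and $0<\alpha<1/5$, and put $\epsilon_n=2^{-\alpha n}$. For large $n$, each dyadic interval of length $2^{-n}$ in $[-M,M]$ that meets $\eta^{-1}(\cA)$ is mapped into $B^{\mathrm{in}}_{\epsilon_n}(\cA)$, by Theorem \ref{t:holder}. As $\eta$ preserves measure, there are at most $2^n\leb(B^{\mathrm{in}}_{\epsilon_n}(\cA))$ such intervals. By Markov's inequality and the Borel--Cantelli lemma, this is at most $n^22^n\epsilon_n^{5-d}$ for large $n$. Hence $\dim(\eta^{-1}(\cA)\cap[-M,M])\le\max\{0,1-\alpha(5-d)\}$. Let $\alpha\uparrow1/5$ and $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rest}(b)]
Let $\kappa=\EE\In(0,1)$, which is finite by Proposition \ref{p:tail}. By Theorem \ref{t:curve}, $\In(v,w)\eqd(w-v)\In(0,1)$. Let $(u_i)$ be the ordered points of an independent Poisson process of rate $1$ on $\RR$, and let $\mu$ be the measure with an atom of mass $\In(u_i,u_{i+1})$ at each $u_i$.

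The gap that follows a point of the process has mean $1$, so $\mu$ is stationary with intensity $\kappa$. It is ergodic, since the product of the ergodic flow of Lemma \ref{l:erg} and the mixing Poisson shift is ergodic. With $\ell=\leb(I)$, the ergodic theorem gives $n^{-1}\mu([0,n\ell])\to\kappa\ell$ almost surely.

By stationarity and scaling, the sum in the theorem has the law of $n^{-1}\mu([0,n\ell])$ with the last atom removed. That atom is the increment across the gap containing $n\ell$. The law of this increment does not depend on $n$, so its contribution tends to $0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rest}(c)]
For an interval $I$, let $H(I)\in[0,\infty]$ be the supremum of the ratio $\din(\eta(v),\eta(w))/|v-w|^{1/5}$ over distinct $v,w\in I$. It increases with $I$, and its law is the same for all compact intervals of positive length. Hence, almost surely, $H(I)=H(\RR)$ for all rational intervals $I$. By Lemma \ref{l:erg}, $H(\RR)$ is a constant. We show that it is infinite.

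Fix $D>0$ and let $X=\Gamma_0(1)$. Brownian motion has full support, so (F3) and reflection symmetry give $\PP(X>D)>0$. We work on this event. Let $w$ be the last negative time with $\eta_u(w)=1$. Then $\eta(w)=(X,1)$. Otherwise, by \eqref{e:between}, the points at height $1$ between $\eta(w)$ and $(X,1)$ would be visited during $(w,0)$.

Let $w'\in(w,0]$ be the first time after $w$ with $\eta_u(w')=0$. Then $\eta_h(w')\le\xi_0(0)=0$, and $\eta_u\in[0,1]$ on $[w,w']$. So the first time $w''>w$ with $|\eta_h(w'')-X|=D$ satisfies $w''\le w'$, and
\[
\eta([w,w''])\subseteq[X-D,X+D]\times[0,1].
\]
By Theorem \ref{t:curve}(1), $w''-w\le2D$. Thus $H(\RR)\ge D^{1/2}/(2D)^{1/5}$ with positive probability. Since $H(\RR)$ is constant and $D$ is arbitrary, $H(\RR)=\infty$.
\end{proof}

\begin{thebibliography}{BGH22}
\small
\bibitem[BB23]{BB23} R. Basu and M. Bhatia. A Peano curve from mated geodesic trees in the directed landscape. arXiv:2304.03269.
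\bibitem[BGH22]{BGH22} E. Bates, S. Ganguly and A. Hammond. Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape. \emph{Electron. J. Probab.} 27 (2022). arXiv:1912.04164.
\bibitem[Bha24]{Bha24} M. Bhatia. Duality in the directed landscape and its applications to fractal geometry. \emph{Int. Math. Res. Not.} (2024). arXiv:2301.07704.
\bibitem[Bha25]{Bha25} M. Bhatia. Geodesic switches and exceptional times in dynamical Brownian last passage percolation. arXiv:2510.27589.
\bibitem[BSS14]{BSS14} R. Basu, V. Sidoravicius and A. Sly. Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.
\bibitem[BSS24]{BSS24} O. Busani, T. Sepp\"al\"ainen and E. Sorensen. The stationary horizon and semi-infinite geodesics in the directed landscape. \emph{Ann. Probab.} 52 (2024). arXiv:2203.13242.
\bibitem[Dau23]{Dau23} D. Dauvergne. The 27 geodesic networks in the directed landscape. arXiv:2302.07802.
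\bibitem[DOV22]{DOV22} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022), 201--285.
\bibitem[DSV22]{DSV22} D. Dauvergne, S. Sarkar and B. Vir\'ag. Three-halves variation of geodesics in the directed landscape. \emph{Ann. Probab.} 50 (2022). arXiv:2010.12994.
\bibitem[DV21]{DV21} D. Dauvergne and B. Vir\'ag. The scaling limit of the longest increasing subsequence. arXiv:2104.08210.
\bibitem[LSW04]{LSW04} G. Lawler, O. Schramm and W. Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32 (2004), 939--995.
\bibitem[RV21]{RV21} M. Rahman and B. Vir\'ag. Infinite geodesics, competition interfaces and the second class particle in the scaling limit. arXiv:2112.06849.
\bibitem[TW98]{TW98} B. T\'oth and W. Werner. The true self-repelling motion. \emph{Probab. Theory Related Fields} 111 (1998), 375--452.
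\end{thebibliography}
\end{document}
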